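\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{miller}{Cycle Separator Theorem}

\def\Real{\mathbb R}
\def\eps{\varepsilon}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\R{{\cal R}}
\def\Sb{\bar{S}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\cover}{cover}
\DeclareMathOperator{\OPT}{OPT}

\title{Simpler Approximation Schemes for Partitioning:\\
Convex Decomposition and Surface Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bandyapadhyay, Bhowmick and Varadarajan that convex decomposition of polygons with holes has a quasi-polynomial time approximation scheme. Its only non-elementary ingredient is the cycle separator theorem for planar graphs. The same separator argument also yields their result on surface approximation.
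\end{abstract}

\section{Introduction}
A complicated shape is easier to store and process once it is cut into a few simple pieces. Finding the fewest pieces is often NP-hard, and a natural way to approximate their number is divide and conquer. The difficulty is that the dividing curve damages the optimal solution, and the damage has to be repaired. In this paper we consider two such problems. For the first, which is our main subject, we show that all repairs can be left to one easy step at the end.

\subsection{Polygon Decomposition Problem}
Let $P$ be a polygon with $n$ vertices and $h\ge 0$ holes, so that its boundary consists of $h+1$ disjoint simple polygonal cycles. A \emph{diagonal} is an open segment that joins two vertices and lies in the interior of $P$. We do not assume general position.\footnote{Any segment in $P$ between two vertices is a union of diagonals, edges and vertices. Allowing such segments therefore gives no further decompositions.}

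\paragraph{Convex Decomposition Problem:} Given $P$, find pairwise disjoint diagonals that cut it into as few convex pieces as possible. We write $K(P)$ for the minimum number of pieces.

\medskip
Keil \cite{Keil} solved the problem in polynomial time for polygons without holes. With holes it is NP-hard \cite{Lingas}, and Hertel and Mehlhorn \cite{HM} obtained a $4$-approximation by pruning a triangulation. Later, Bandyapadhyay, Bhowmick and Varadarajan \cite{BBV} obtained a $(1+\eps)$-approximation in time $n^{O((\log n/\eps)^4)}$, which is a quasi-polynomial time approximation scheme (QPTAS). Theirs is the only earlier proof known to us.

\subsection{Surface Approximation Problem}
The second problem asks for a small polyhedral terrain that fits given height measurements.

\paragraph{Surface Approximation Problem:} We are given $\mu>0$ and a set $\Sb$ of $n$ points on the graph of a bivariate function. Find a continuous piecewise linear function $g$, with as few triangular faces as possible, such that $|g(x,y)-z|\le\mu$ for all $(x,y,z)\in\Sb$. So that $g$ can be defined on the whole plane, unbounded convex faces with at most three sides count as triangles.

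\medskip
Agarwal and Suri \cite{AS} proved NP-hardness and gave a polynomial time algorithm with a logarithmic approximation factor. A constant factor is achieved in \cite{BBV} in time $n^{O(\log^4 n)}$.

\subsection{Our Results}
We reprove the QPTAS for convex decomposition, with running time $n^{O(\log^3 n/\eps^2)}$.

The algorithm of \cite{BBV} recurses on subpolygons, so its separator must consist of diagonals. Their proof takes a cycle in a trapezoidal decomposition, breaks it into fragments at the boundary of $P$, and replaces each fragment by a shortest homotopic path. It then rebuilds the optimal decomposition around these paths.

Our proof has none of these steps. We let a partial solution ignore any reflex vertex at the price of two diagonals. The argument of Hertel and Mehlhorn \cite{HM} shows that this price suffices to finish the decomposition afterwards. The recursion can thus discard whatever the separator touches, and the separator is free to run through holes. The separator itself is also easier to obtain: it is a cycle in an \emph{arbitrary} triangulation of a random sample, and one union bound controls the number of crossings.

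Guessing a cheap balanced cut and recursing on both sides is the method of Adamaszek and Wiese \cite{AW13,AW14} for geometric independent set; see Bonnet and Chang \cite{BC} for a recent generalization of their results. Har-Peled \cite{HP} and Mustafa \textit{et al.} \cite{MRR} obtain such cuts by applying a planar separator theorem to a canonical decomposition of a random sample. Our Lemma~\ref{lem:sep} is a variant of their construction that gives up a logarithmic factor for a shorter proof. Its sampling step is the usual $\eps$-net argument \cite{Clarkson,HW}, in the union bound form that is also used in \cite{CPPT}. We invoke none of these results. Besides Euler's formula and Miller's theorem \cite{Miller}, we need only the fact that non-crossing edges extend to a triangulation without new vertices.

Section~\ref{sec:cd} contains the whole proof. In Section~\ref{sec:sa} we use the same separator to get a constant factor for surface approximation in time $n^{O(\log^3 n)}$. The reduction and the recursion there follow \cite{AS,BBV} with small changes.

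\section{Convex Decomposition}\label{sec:cd}
A vertex of $P$ is \emph{reflex} if its interior angle exceeds $\pi$. A set of diagonals \emph{resolves} a reflex vertex if it divides that angle into angles of at most $\pi$. A set $D$ of pairwise disjoint diagonals gives a convex decomposition exactly when it resolves every reflex vertex. By Euler's formula the number of pieces is then $|D|+1-h$, so we may count diagonals instead of pieces.

Let $r$ be the number of reflex vertices, let $K=K(P)$, and let $k=K-1+h$ be the optimal number of diagonals. Every reflex vertex needs a diagonal, so $r\le 2k$. The corners of the convex hull of a hole are reflex, so $h\le r/3$. Hence $r\le 2K+2r/3$, that is,
\begin{equation}\label{eq:r}
r\le 6K.
\end{equation}

\subsection{Partial Solutions}
A \emph{fork} consists of a reflex vertex, called its \emph{apex}, and one or two diagonals at that vertex that resolve it. We view a fork as a connected subset of the plane. It does not contain the far endpoints of its diagonals. There are at most $n^3$ forks.

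A \emph{packing} is a set $\F$ of forks with distinct apexes in which any two diagonals are equal or disjoint. Let $D(\F)$ be the set of its diagonals, a shared diagonal being counted once, and put
\[ \gain(\F)=2|\F|-|D(\F)|. \]
This is what $\F$ saves compared with spending two diagonals on each apex.

\begin{lemma}\label{lem:complete}
(a) Some packing $\F^*$ with $r$ forks satisfies $2r-\gain(\F^*)\le k$.
(b) From any packing $\F$ we can compute, in polynomial time, a convex decomposition with at most $2r-\gain(\F)$ diagonals.
\end{lemma}

\begin{proof}
As observed in \cite{HM}, a minimal set of diagonals resolving a vertex has at most two members. Otherwise it creates at least four consecutive angles $\alpha_1,\dots,\alpha_4$ there. Minimality forces $\alpha_1+\alpha_2>\pi$ and $\alpha_3+\alpha_4>\pi$, which is impossible. Thus every convex decomposition contains a fork at every reflex vertex. Choosing these forks in an optimal decomposition proves (a).

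For (b), extend $D(\F)$ to a triangulation of $P$. At each of the $r-|\F|$ reflex vertices that are not apexes of $\F$, choose a fork of this triangulation and add its diagonals to $D(\F)$. The resulting diagonals are disjoint and resolve every reflex vertex. Their number is at most $|D(\F)|+2(r-|\F|)=2r-\gain(\F)$.
\end{proof}

\subsection{A Separator}
Fix a triangle $B$ with $P$ in its interior. Let $V$ consist of the vertices of $P$ and of $B$, and let $N=|V|$. A \emph{cell} is a point of $V$, an open segment with endpoints in $V$, or an open triangle with corners in $V$. There are fewer than $N^3$ cells.

A \emph{$q$-cycle} is a simple closed polygonal curve $\Sigma$ with at most $q$ vertices, all in $V$. It need not lie in $P$. Its \emph{inside} and \emph{outside} are the two open components of its complement. An \emph{incidence} between $\Sigma$ and $\F$ is a pair consisting of a vertex or open edge of $\Sigma$ and a member of $\F$ that meets it.

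\begin{lemma}\label{lem:sep}
For $0<\delta<1$ there are positive integers $q=O(\log N/\delta)$ and $\lambda=O(\log N/\delta^2)$ such that every packing $\F$ of $m>\lambda$ forks has a $q$-cycle $\Sigma$ with the following properties: (a) there are at most $\delta m$ incidences between $\Sigma$ and $\F$; (b) at most $3m/4$ members of $\F$ lie inside $\Sigma$, and at most $3m/4$ lie outside.
\end{lemma}

We use the following weak form of a classical theorem.

\begin{miller}[Miller \cite{Miller}]
Let $T$ be a plane graph on $v$ vertices all of whose faces, including the outer one, are triangles. Suppose the faces have nonnegative weights of total $W$, none exceeding $W/4$. Then $T$ has a simple cycle with $O(\sqrt v)$ vertices such that the faces on each side of it weigh at most $3W/4$ in total.
\end{miller}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
For a sufficiently large absolute constant $c$, set
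\[ t=\lceil (c\ln N)/\delta\rceil,\qquad \beta=(3\ln N)/t^2\le 1/28,\qquad \lambda=\lceil 2/\beta\rceil . \]
Call a cell \emph{heavy} if it meets more than $\beta m$ members of $\F$.

\medskip\noindent\textbf{Step 1:}
Draw $t^2$ members of $\F$ independently and uniformly. A given heavy cell misses all of them with probability at most $(1-\beta)^{t^2}\le N^{-3}$. By the union bound, there is a set $\R\subseteq\F$ of size at most $t^2$ such that every heavy cell meets a member of $\R$.

\medskip\noindent\textbf{Step 2:}
The diagonals of $\R$, their endpoints and the boundary of $B$ form a plane graph with $O(t^2)$ vertices. Add straight edges in any way to obtain a triangulation $T$ of $B$. No cell of $T$ (vertex, open edge or open triangle) is heavy. Indeed, a heavy cell of $T$ would meet a fork of $\R$, and so would be the apex or a diagonal of that fork. But an apex meets only its own fork, and a diagonal of $\F$ can meet only the forks whose apexes are its endpoints. So the cell would meet at most $2\le\beta m$ members of $\F$.

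\medskip\noindent\textbf{Step 3:}
Assign each member of $\F$ to one bounded face of $T$ whose closure it meets, and weight each face by the number of members assigned to it. A closed triangle consists of seven cells, so each weight is at most $7\beta m\le m/4$. The Cycle Separator Theorem gives a $q$-cycle $\Sigma$ in $T$ with $q=O(t)$. A member that lies on one side of $\Sigma$ is assigned to a face on that side, which proves (b). The number of incidences is at most $2q\beta m=O((m\ln N)/t)=O(\delta m/c)$, which proves (a).
\end{proof}

\subsection{Algorithmic Aspects}
Given $0<\eps\le1$, put $L=\lceil\log_{4/3}n\rceil$ and $\delta=\eps/(12L)$, and take $q$ and $\lambda$ from Lemma~\ref{lem:sep}.

\paragraph{The Algorithm.}
The procedure $\pack(\E,i)$ receives a set $\E$ of forks and an integer $i\ge0$. It returns a packing of largest gain among the following candidates.
\begin{enumerate}
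\item Every packing that consists of at most $\lambda$ forks of $\E$, including the empty one.
\item If $i>0$, the set $\pack(\E_1,i-1)\cup\pack(\E_2,i-1)$ for every $q$-cycle $\Sigma$. Here $\E_1$ and $\E_2$ consist of the forks of $\E$ that lie inside and outside $\Sigma$, respectively.
\end{enumerate}
Forks on opposite sides of $\Sigma$ are disjoint. Hence two packings on opposite sides form a packing together, and their gains add. To decompose $P$, we call $\pack(\E,L)$ on the set $\E$ of all forks and apply Lemma~\ref{lem:complete}(b) to the result.

\paragraph{Approximation Ratio.}
Each level of the recursion costs at most $2\delta$ per fork.

\begin{lemma}\label{lem:ratio}
If $\F\subseteq\E$ is a packing of $m\le(4/3)^i$ forks, then $\pack(\E,i)$ has gain at least $\gain(\F)-2i\delta m$.
\end{lemma}

\begin{proof}
We use induction on $i$. If $m\le\lambda$, as is the case for $i=0$, then $\F$ is itself a candidate. Otherwise take $\Sigma$ from Lemma~\ref{lem:sep}, and delete from $\F$ the at most $\delta m$ forks that meet $\Sigma$. Each deletion lowers the gain by at most $2$. Since forks are connected, the rest splits into packings $\F_1\subseteq\E_1$ and $\F_2\subseteq\E_2$, each of size at most $3m/4\le(4/3)^{i-1}$. By induction, the candidate for $\Sigma$ has gain at least
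\[ \gain(\F_1)+\gain(\F_2)-2(i-1)\delta\,(|\F_1|+|\F_2|)\ \ge\ \gain(\F)-2\delta m-2(i-1)\delta m. \qedhere \]
\end{proof}

We apply this with $i=L$ to the packing $\F^*$, which has $r\le n\le(4/3)^L$ forks. By Lemma~\ref{lem:complete} and \eqref{eq:r}, the number of diagonals in our decomposition is at most
\[ 2r-\gain(\F^*)+2L\delta r\ \le\ k+\eps r/6\ \le\ k+\eps K. \]
It therefore has at most $k+\eps K+1-h=(1+\eps)K$ pieces.

\paragraph{Running Time.}
A call examines $n^{O(\lambda)}$ small sets of forks and makes $n^{O(q)}$ recursive calls. The depth is $L$, so the total time is $n^{O(qL+\lambda)}$. Here $qL=O(\log^3n/\eps)$ and $\lambda=O(\log^3n/\eps^2)$. We have proved Theorem~1 of \cite{BBV}, with a smaller exponent.

\begin{theorem}
Let $P$ be a polygon with $n$ vertices, possibly with holes, and let $0<\eps\le1$. A convex decomposition of $P$ by diagonals into at most $(1+\eps)K(P)$ pieces can be computed deterministically in time $n^{O(\log^3n/\eps^2)}$, and hence in time $n^{O((\log n/\eps)^4)}$.
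\end{theorem}

For $1<\eps<12$ we run the algorithm with $\eps=1$. For $\eps\ge12$ it suffices, by \eqref{eq:r}, to apply Lemma~\ref{lem:complete}(b) to the empty packing.

\section{Surface Approximation}\label{sec:sa}
Let $S$ be the projection of $\Sb$ to the $xy$-plane, where $n\ge2$, and let $\OPT$ be the optimal number of faces. A planar set $Y$ is \emph{valid} if one affine function fits, within $\mu$, all points of $\Sb$ that project into $Y$. Validity can be tested by linear programming, and subsets of valid sets are valid.

\subsection{Construction of the Patches}
Let $V_0$ consist of $S$ and all crossing points of lines spanned by $S$. In this section $B$ is a triangle with $V_0$ in its interior, $V$ consists of $V_0$ and the corners of $B$, and $N=|V|=O(n^4)$. A \emph{patch} is a valid set that meets $S$ and is the convex hull of at most six points of $V_0$. It may be a point or a segment. All patches can be listed in polynomial time. The next lemma is the hexagon construction of \cite{BBV}.

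\begin{lemma}\label{lem:shrink}
Let $\tau$ be any valid point, open segment or open triangle such that $X=S\cap\tau$ is nonempty. Then some patch $H$ satisfies $X\subseteq H\subseteq\tau$.
\end{lemma}

\begin{proof}
If $X$ is collinear, take $H=\conv(X)$. Otherwise $\tau$ is the intersection of three open half-planes. For each of them, take a vertex of $\conv(X)$ nearest to its boundary line, and the wedge spanned by the two edges of $\conv(X)$ at that vertex. This wedge contains $X$ and lies in the half-plane. Let $H$ be the intersection of the three wedges. Then $X\subseteq H\subseteq\tau$, and $H$ has at most six sides, all on lines spanned by $S$.
\end{proof}

A \emph{cover} for a planar set $Q$ is a family of pairwise disjoint patches that lie in $Q$ and together contain $S\cap Q$. Every cover has at most $n$ patches. As in \cite{AS}, covers and surfaces are interchangeable up to constant factors.

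\begin{lemma}\label{lem:surface}
(a) There is a cover for $\Real^2$ with $O(\OPT)$ patches. (b) From a cover for $\Real^2$ with $m$ patches we can compute, in polynomial time, a feasible surface with $O(m)$ faces.
\end{lemma}

\begin{proof}
For (a), clip the projected faces of an optimal surface to $B$ and triangulate the resulting subdivision. Its $O(\OPT)$ vertices, open edges and open triangles are valid and partition $B$. Apply Lemma~\ref{lem:shrink} to those that meet $S$.

For (b), extend the corners and sides of the patches to a triangulation of $B$ with at most $6m+3$ vertices. At the corners of a patch, let $g$ equal an affine function that fits the patch. Let $g=0$ at the corners of $B$, and interpolate linearly on each triangle. Then $g$ equals the chosen affine function on each whole patch. Outside $B$ we set $g=0$, using three unbounded faces.
\end{proof}

\subsection{A Disjoint Cover Using Patches}

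\paragraph{The Separator.}
Only one step of the earlier construction has to be checked again.

\begin{lemma}\label{lem:sep2}
Lemma~\ref{lem:sep} holds, with the present $V$, for every family $\F$ of $m>\lambda$ pairwise disjoint patches.
\end{lemma}

\begin{proof}
Steps 1 and 3 use only that the members of $\F$ are nonempty subsets of $B$. In Step 2, extend the corners and sides of the patches of $\R$ to a triangulation $T$ of $B$ with at most $6t^2+3$ vertices. A cell of $T$ that meets a patch of $\R$ lies in that patch, and so meets no other member of $\F$. Hence again no cell of $T$ is heavy.
\end{proof}

\paragraph{The Algorithm.}
The procedure $\cover(Q,i)$ returns a smallest one of the following candidates, and fails if there is none.
\begin{enumerate}
\item Every cover for $Q$ with at most $\lambda$ patches.
\item If $i>0$, the set $\cover(Q_1,i-1)\cup\cover(Q_2,i-1)$ for every $q$-cycle $\Sigma$ for which neither call fails. Here $Q_1$ is the part of $Q$ inside $\Sigma$, and $Q_2=Q\setminus Q_1$.
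\end{enumerate}

\paragraph{Approximation Ratio.}
Patches that meet the separator are now subdivided rather than deleted.

\begin{lemma}\label{lem:ratio2}
There is an absolute constant $a\ge1$ such that the following holds whenever $\delta\le1/(20a)$. If $Q$ has a cover with $m\le(5/4)^i$ patches, then $\cover(Q,i)$ returns one with at most $(1+a\delta)^im$ patches.
\end{lemma}

\begin{proof}
We use induction on $i$. The case $m\le\lambda$, which includes $i=0$, is immediate. Otherwise take $\Sigma$ from Lemma~\ref{lem:sep2}. Suppose a patch $H$ of the cover has $j\ge1$ incidences with $\Sigma$. By convexity, $H\cap\Sigma$ is a union of $O(j)$ points and non-crossing segments. Triangulate $H$ respecting them, or just subdivide $H$ if it has no interior. This partitions $H$ into $O(j)$ valid points, open segments and open triangles, each contained in $Q_1$ or in $Q_2$. Replace $H$ by the patches that Lemma~\ref{lem:shrink} gives for those parts that meet $S$.

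Altogether this creates at most $a\delta m$ patches, for an absolute constant $a$. We obtain covers for $Q_1$ and $Q_2$ of total size at most $(1+a\delta)m$. Each has size at most $(3/4+a\delta)m\le 4m/5$, so the induction hypothesis applies to both.
\end{proof}

\paragraph{Running Time.}
Put $L=\lceil\log_{5/4}n\rceil$ and $\delta=1/(20aL)$, so that $(1+a\delta)^L<2$. By Lemmas~\ref{lem:surface} and~\ref{lem:ratio2}, the output of $\cover(\Real^2,L)$ gives a surface with $O(\OPT)$ faces. Every set $Q$ in the recursion is described by at most $L$ cycles, so we can test in polynomial time whether it contains a given point or patch. As before, the total time is $n^{O(qL+\lambda)}$, and now $qL+\lambda=O(\log^3n)$. This proves Theorem~2 of \cite{BBV}, again with a smaller exponent.

\begin{theorem}
Given $\mu>0$ and a set $\Sb$ of $n$ sample points, a solution of the surface approximation problem with $O(\OPT)$ faces can be computed deterministically in time $n^{O(\log^3n)}$.
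\end{theorem}

\section{Discussion}
The proof for convex decomposition rests on two properties of the problem. Convexity can be checked one vertex at a time, and a neglected vertex can be repaired at constant cost without disturbing the diagonals already chosen. The first property fails if the pieces must also have bounded area. If Steiner points are allowed, we no longer have a polynomial list of forks. Both variants were raised in \cite{BBV}, and our argument settles neither.

We have not optimized the exponents, and cuts with fewer vertices are known \cite{HP,MRR}. They would not lead to polynomial time, since the algorithm guesses a cut at each of logarithmically many levels.

\end{document}
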